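\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Existence and stability threshold of two-dimensional dipolar ring-dark-in-bright solitons with any number of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasi-two-dimensional Gross-Pitaevskii equation of a dipolar Bose-Einstein condensate, polarized in its untrapped plane, has mobile ring-dark-in-bright (RDB) solitons if and only if the scattering length $a$ is smaller than the dipolar length $a_{\mathrm{dd}}$. For every $n$ there is a soliton whose density vanishes on exactly $n$ closed rings. It consists of $2n+1$ wide lobes along the polarization axis, and its rings are strongly elongated. We obtain an asymptotically sharp criterion for its linear stability against arbitrary perturbations. With the Lee-Huang-Yang term, stable solitons exist for every $n$ when $a$ is close enough to $a_{\mathrm{dd}}$. Without this term the widest ones are unstable. We also prove that wide RDB solitons with circular rings are unstable, and that no soliton exists for some of the $^{164}$Dy parameters at which one has been reported.
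\end{abstract}

\maketitle

\section{Introduction}

A bright soliton is a wave packet held together by its own attraction. A dark soliton is a notch in density across which the wave function changes sign. In two dimensions (2D) the notch can close on itself and form a ring-dark soliton, as predicted in optics and in a trapped Bose-Einstein condensate (BEC) \cite{rd}. Such rings are fragile, and their break-up into vortex pairs has been observed \cite{tamura}.

A dipolar BEC supports 2D bright solitons without an in-plane trap \cite{2D}. Adhikari reported that these can carry a straight notch \cite{dib} or a ring-shaped one, and called the latter state a ring-dark-in-bright (RDB) soliton \cite{rdb}. The evidence for its existence and stability was a finite-time simulation of a single ring at selected atom numbers and scattering lengths.

Later studies include the Lee-Huang-Yang (LHY) correction \cite{lhy}. Numerical work with this term has mapped the soliton-to-droplet crossover of the nodeless 2D state \cite{schubert}, and has found transversely trapped multi-droplet solitons \cite{multi} and stable straight dark solitons in a trapped dipolar gas \cite{saito}. Molecules of out-of-phase dipolar solitons are known in one dimension from variational and numerical calculations \cite{molecule}. We know of no proof that a self-bound dipolar state with a closed notch exists, and of no stability criterion for such a state.

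In this paper we supply both, for any number of rings. We construct a chain of $2n+1$ lobes of alternating sign, bound by the mechanism of \cite{molecule}: out-of-phase repulsion balances head-to-tail dipolar attraction. One might expect $2n$ open notches between the lobes. We show that they join in pairs to form exactly $n$ closed rings. For $n=1$ this gives a bright core, a dark ring and a bright exterior, as in \cite{rdb}. The shape is different, however, since the ring is elongated and the exterior density is concentrated in two polar lobes. We prove that the circular alternative is unstable in the same limit.

The construction uses Lyapunov-Schmidt reduction \cite{ls}. The stability proof uses the counting of negative-energy modes \cite{count}. Such modes are known to occur between out-of-phase pulses and to cause oscillatory instabilities \cite{krein}. All our results are analytical.

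\section{Mean-field and extended Gross-Pitaevskii equations}

We consider $N$ atoms polarized along $z$ and harmonically trapped along $y$. We use the oscillator units of this trap, with length unit $l$, and write $\vec\rho=(x,z)$. The quasi-2D Gross-Pitaevskii (GP) equation is
\begin{equation}\label{gp}
i\frac{\partial\psi}{\partial t}=\Big[-\frac{\nabla^2}{2}-g|\psi|^2+3\sqrt{8\pi}\,a_{\mathrm{dd}}\,{\cal F}|\psi|^2+g_{\mathrm{LHY}}|\psi|^3\Big]\psi,
\end{equation}
where $\int|\psi|^2=N$ and $g=\sqrt{8\pi}(a_{\mathrm{dd}}-a)$. The operator ${\cal F}$ multiplies the Fourier transform by $k_z^2F(k)/k^2$, with
\begin{equation}\label{F}
F(k)=\sqrt{\frac\pi2}\,k\,e^{k^2/2}\mathrm{erfc}\frac{k}{\sqrt2}=\int_0^\infty e^{-q-q^2/2k^2}dq .
\end{equation}
For $g_{\mathrm{LHY}}=0$ this is the mean-field model of \cite{rdb}. In the extended model the last term is the local-density LHY term averaged over $y$. We use only that its coefficient is nonnegative and has a positive limit as $a\to a_{\mathrm{dd}}$. Every stationary solution is mobile, because $\psi(\vec\rho-\vec vt,t)e^{i\vec v\cdot\vec\rho-iv^2t/2}$ is again a solution for any in-plane velocity $\vec v$.

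For $g>0$ and chemical potential $-\kappa^2/2$, with $0<\kappa\le1$, we put
\[
\psi=\kappa(2g)^{-1/2}U(\kappa\vec\rho,\tau)e^{i\tau},\qquad \tau=\kappa^2t/2 .
\]
In the scaled coordinates, again denoted $\vec\rho$, a real stationary state $U=u$ satisfies
\begin{eqnarray}
{\cal G}(u)\equiv-\nabla^2u+u-f(u)+\epsilon u\,{\cal D}u^2=0,\qquad f(u)=u^3-\gamma|u|^3u,\label{stat}\\
\epsilon=3\sqrt{\frac\pi2}\,\frac{\kappa a_{\mathrm{dd}}}{a_{\mathrm{dd}}-a},\qquad \gamma=\frac{2\kappa g_{\mathrm{LHY}}}{(2g)^{3/2}}.\label{par}
\end{eqnarray}
Wide solitons correspond to small $\epsilon$ and $\gamma$. The map ${\cal G}$ is the gradient of the action
\[
{\cal A}(u)=\int\Big[\frac12|\nabla u|^2+\frac12u^2-\frac14u^4+\frac\gamma5|u|^5+\frac\epsilon4u^2{\cal D}u^2\Big].
\]
The Fourier multiplier of ${\cal D}$ is $(k_z^2/k)e^{\kappa^2k^2/2}\mathrm{erfc}(\kappa k/\sqrt2)$ and lies between $0$ and $k$. Hence ${\cal D}$ maps the Sobolev space $H^{m+1}$ to $H^m$, and ${\cal G}:H^2\to L^2$ is of class $C^3$, uniformly in $\kappa$. For $\rho\neq0$ the kernel of ${\cal D}$ is
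\begin{equation}\label{kernel}
\int\frac{e^{-y^2/2\kappa^2}}{\sqrt{2\pi}\,\kappa}\,\frac{x^2+y^2-2z^2}{2\pi(\rho^2+y^2)^{5/2}}\,dy=\frac{x^2-2z^2}{2\pi\rho^5}+O(\rho^{-5}),
\end{equation}
and each derivative of the remainder gains a factor $1/\rho$.

A small perturbation $U=u+v+iw$ obeys $v_\tau=H_-w$ and $w_\tau=-H_+v$, where
\begin{eqnarray*}
H_-=-\nabla^2+1-f(u)/u+\epsilon({\cal D}u^2),\\
H_+=-\nabla^2+1-f'(u)+\epsilon({\cal D}u^2)+2\epsilon u{\cal D}(u\,\cdot\,).
\end{eqnarray*}
The Bogoliubov frequencies $\omega$ are determined by
\begin{equation}\label{bdg}
H_+v=\omega w,\qquad H_-w=\omega v .
\end{equation}
Phase and translation invariance give $H_-u=0$ and $H_+\nabla u=0$. We call $u$ linearly stable if every solution of the linearized equations stays bounded in $H^1$, apart from a drift along these three symmetry modes. In particular, all $\omega$ are then real.

\section{Analytical Results}

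We use the following properties of the Townes soliton $Q_T$, the positive radial solution of $-\nabla^2Q_T+Q_T=Q_T^3$ \cite{townes}. Its norm $M_T=\int Q_T^2\approx11.70$ gives the best constant in
\begin{equation}\label{gn}
\int|\psi|^4\le\frac{2}{M_T}\int|\psi|^2\int|\nabla\psi|^2 .
\end{equation}
For $\gamma=0$ and $Q=Q_T$, the operator $h_-=-\nabla^2+1-f(Q)/Q$ is nonnegative with kernel spanned by $Q$. The operator $h_+=-\nabla^2+1-f'(Q)$ has one negative eigenvalue, and its kernel is spanned by $\partial_xQ$ and $\partial_zQ$.

By the implicit function theorem, $Q_T$ continues for small $\gamma$ to a positive radial solution $Q$ of (\ref{stat}) with $\epsilon=0$, and these spectral properties persist. We write $M=\int Q^2$. At large $\rho$ we have $Q\simeq\alpha K_0(\rho)$, where $K_m$ is a modified Bessel function and $2\pi\alpha=\int f(Q)e^z$. Brackets denote $\langle v,w\rangle=\int vw$.

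We first determine where solitons cannot exist. The conserved energy of (\ref{gp}) is
\[
E=\int\Big[\frac12|\nabla\psi|^2-\frac g2|\psi|^4+\frac32\sqrt{8\pi}\,a_{\mathrm{dd}}|\psi|^2{\cal F}|\psi|^2+\frac25g_{\mathrm{LHY}}|\psi|^5\Big].
\]
By (\ref{gn}), $E>0$ for every state if $a\ge a_{\mathrm{dd}}$, or if $a<a_{\mathrm{dd}}$ and
\begin{equation}\label{NT}
N\le N_T\equiv\frac{M_T}{2g}\approx\frac{1.167\,l}{a_{\mathrm{dd}}-a}.
\end{equation}
Under $\psi\to q\psi(q\vec\rho)$ the first two terms of $E$ scale as $q^2$ and the last as $q^3$. The third scales as $q^2$ with $F(k)$ replaced by $F(qk)$, and $F$ is increasing by (\ref{F}). The virial identity therefore gives
\[
\frac{d^2}{dt^2}\int\rho^2|\psi|^2=2\frac{d}{dq}E[q\psi(q\vec\rho)]\Big|_{q=1}\ge4E>0 ,
\]
so there is no stationary state of finite size. Thresholds of this kind are known for the ground state \cite{schubert,bao}, and the virial argument covers excited states as well. For $^{164}$Dy with $a_{\mathrm{dd}}=132.7a_0$, $a=130a_0$ and $l=1$ $\mu$m, where $a_0$ is the Bohr radius, (\ref{NT}) gives $N_T\approx8200$. The states with $N=2000$, $3000$ and $4000$ in figures 3(f)--(h) of \cite{rdb} thus cannot be solitons. A ring of radius $20$ spreads on a time scale of order $400$, so the spreading is easy to miss.

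Next we show that wide circular rings are unstable. Precisely, let $\Phi$ be any decaying radial solution of $-\nabla^2\Phi+\Phi=\Phi^3$ with at least one node. Then solutions of (\ref{stat}) that tend to $\Phi$ in $H^2$ as $\epsilon,\gamma\to0$ are unstable, with a growth rate in $\tau$ bounded away from zero.

In the sector with angular number $m$, the limiting operators are $h^{(m)}_\pm=h_0+m^2/\rho^2-(2\pm1)\Phi^2$, where $h_0=-\partial_\rho^2-\rho^{-1}\partial_\rho+1$. We claim that $h_+^{(2)}$ has a negative direction. Let $\rho_0$ be the last node. Denote by $T,I_2,I_4,Z$ the integrals of $\Phi'^2,\Phi^2,\Phi^4,\Phi^2/\rho^2$ over $\rho>\rho_0$ with measure $\rho\,d\rho$, and use bars for the integrals over $\rho<\rho_0$. The equation for $\Phi$ and its virial identity give
\[
I_4=T+I_2,\qquad\bar I_4=\bar T+\bar I_2,\qquad T+\bar T=I_2+\bar I_2 .
\]
Suppose $h_+^{(2)}\ge0$. Testing with $\Phi$ restricted to $\rho>\rho_0$ gives $I_4\le2Z$. Since $Z\le I_2/\rho_0^2$, this forces $\rho_0^2<2$. Since $Z^2\le I_4/(2\rho_0^2)$ by the Schwarz inequality, it also forces $I_4\le2/\rho_0^2$. In the interior, (\ref{gn}) gives $\bar I_2\ge M_T/4\pi>0.9$, and the lowest Dirichlet eigenvalue of a disk gives $\bar T>5.7\bar I_2/\rho_0^2$. Hence
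\[
I_4\ge I_2-T=\bar T-\bar I_2>0.9\,(5.7-2)/\rho_0^2>2/\rho_0^2,
\]
which is a contradiction.

Now let $m\ge2$ be the largest integer for which $h_+^{(m)}$ has a negative direction. Then
\[
h_-^{(m)}=\frac13h_+^{(m+1)}+\frac23h_0+\frac{3m^2-(m+1)^2}{3\rho^2}\ge\frac23 .
\]
The lowest $\omega^2$ in this sector is the minimum of $\langle v,h_+^{(m)}v\rangle/\langle v,(h_-^{(m)})^{-1}v\rangle$, and it is negative. This isolated eigenvalue persists for small $\epsilon,\gamma$, because $H_\pm$ converge in norm as maps $H^2\to L^2$. The instability is thus proved. Its counterpart for local optical media is known numerically \cite{soto}.

We now state the main result. Define the spacing $L\sim\ln(1/\epsilon)$ and the coupling $J$ by the large root of
\begin{equation}\label{L}
2\pi\alpha^2K_1(L)=\frac{3\epsilon M^2}{2\pi L^4}\equiv J .
\end{equation}
For $j=1,\dots,2n$ put
\begin{equation}\label{const}
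b_j=\sum_{0\le i<j\le k\le2n}\frac1{(k-i)^4},\qquad s=\frac{3\gamma}{20}\int Q_T^5,\qquad c=\frac1{16}\int\rho^2Q_T^2 .
\end{equation}
At most $m$ pairs in the sum have $k-i=m$, so $1\le b_j<\sum m^{-3}<1.21$. Let $\mathsf B$ be the matrix of the quadratic form $\sum_jb_j(\beta_j-\beta_{j-1})^2$ in $\beta_0,\dots,\beta_{2n}$. It is tridiagonal with simple eigenvalues $0=\nu_0<\nu_1<\dots<\nu_{2n}$. For one ring, $\nu_2=51/16$.

{\it Fix $n\ge1$ and $0<\theta<1$. There is an $\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$ and $0\le\gamma<\epsilon_0$.

(i) Equation (\ref{stat}) has an exponentially localized solution
\begin{eqnarray*}
u=\sum_{j=0}^{2n}(-1)^jQ(|\vec\rho-z_j\hat z|)+O(\epsilon^{9/10})\quad\mbox{in }H^2,\\
z_j-z_{j-1}=L-\ln b_j+O(1/L).
\end{eqnarray*}
Its atom number satisfies $N/N_T\to2n+1$ as $\epsilon,\gamma\to0$.

(ii) The zeros of $u$ form exactly $n$ disjoint regular closed curves. Each encloses one negative lobe, and $u>0$ outside them.

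(iii) The soliton is linearly stable if
\begin{equation}\label{crit}
s^2\ge4(1+\theta)\,c\,\nu_{2n}J .
\end{equation}
If $s^2\le4(1-\theta)c\nu_{2n}J$, it has an oscillatory instability with growth rate of order $J^{1/4}$.}

For any $a<a_{\mathrm{dd}}$, both parameters in (\ref{par}) vanish as $\kappa\to0$. Together with the virial argument, (i) and (ii) therefore show that RDB solitons exist precisely for $a<a_{\mathrm{dd}}$, with or without the LHY term. With this term we may hold $\gamma$ fixed and let $a\to a_{\mathrm{dd}}$. Then $\epsilon\propto(a_{\mathrm{dd}}-a)^{1/2}$ and $J$ tend to zero while $s$ is fixed. So (\ref{crit}) gives stable $n$-ring solitons for every repulsive $a$ sufficiently close below $a_{\mathrm{dd}}$.

In the proofs, constants may depend on $n$, and we put $\eta=\epsilon^{9/10}$. By (\ref{L}), $e^{-L}$ is of order $\epsilon L^{-7/2}$. Hence $L^pe^{-L}=O(\eta)$ for every $p$, and
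\begin{equation}\label{small}
\eta^2=o(J^{3/2}/L).
\end{equation}

To prove (i), take centers $\vec\rho_j=(x_j,z_j)$ within distance $n+1$ of $jL\hat z$. Put $r_j=|\vec\rho-\vec\rho_j|$, $Q_j=Q(r_j)$ and $u_0=\sum(-1)^jQ_j$. The difference $f(u_0)-\sum(-1)^jf(Q_j)$ and its first two derivatives with respect to the centers are bounded by $C\sum_{i\ne j}Q_i^2Q_j$. So ${\cal G}(u_0)$ and these derivatives of it are $O(\eta)$ in $L^2$.

At any $u=u_0+O(\eta)$, the operators $H_\pm$ differ by $O(\eta)$, as maps $H^2\to L^2$, from Schr\"odinger operators with $2n+1$ distant copies of the well of $h_\pm$. As wells recede, the discrete eigenvalues tend to those of the separate wells, with multiplicity, and the eigenfunctions tend to combinations of the separate ones \cite{wells}. We obtain the following gap property. Let $Y_+$ and $Y_-$ be the spans of the $\nabla Q_j$ and of the $Q_j$, respectively, or $O(\eta)$ perturbations of them in $H^2$. Then $H_\pm$, projected on $Y_\pm^\perp$, have uniformly bounded inverses $R_\pm$. The projected $H_+$ has exactly $2n+1$ negative eigenvalues, and the projected $H_-$ has none.

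The contraction principle now gives a unique small $\varphi$, orthogonal to all $\nabla Q_j$, for which ${\cal G}(u_0+\varphi)$ lies in their span. Differentiating this equation shows that $\varphi$ and its first two derivatives with respect to the centers are $O(\eta)$ in $H^2$. The reduced action therefore satisfies
\[
{\cal A}_{\mathrm r}\equiv{\cal A}(u_0+\varphi)={\cal A}(u_0)+O(\eta^2),
\]
together with two derivatives. Since $\partial(u_0+\varphi)/\partial\vec\rho_j=-(-1)^j\nabla Q_j+O(\eta)$, a critical point of ${\cal A}_{\mathrm r}$ gives an exact solution of (\ref{stat}).

We expand ${\cal A}(u_0)$ in the overlaps. A neighboring pair at distance $\ell$ contributes $-I$ from the quadratic terms and $2I$ from the local nonlinear terms, where
\begin{equation}\label{overlap}
I(\ell)=\int f(Q_j)Q_{j-1}=2\pi\alpha^2K_0(\ell)+O(\eta^2).
\end{equation}
This follows from $Q=(2\pi)^{-1}K_0*f(Q)$, the addition theorem for $K_0$, and $f(Q)=O(e^{-3\rho})$. All other local cross terms, and the dipolar terms containing a product $Q_iQ_j$ with $i\ne j$, are $O(\eta^2)$. The remaining terms $\frac\epsilon2\langle Q_i^2,{\cal D}Q_k^2\rangle$ follow from (\ref{kernel}) and the radial symmetry of $Q$. With $\vec\rho_{ik}=\vec\rho_k-\vec\rho_i$ we find
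\begin{equation}\label{red}
{\cal A}_{\mathrm r}=\mathrm{const}+2\pi\alpha^2\sum_{j=1}^{2n}K_0(\rho_{j-1,j})+\frac{\epsilon M^2}{4\pi}\sum_{i<k}\frac{x_{ik}^2-2z_{ik}^2}{\rho_{ik}^5}+{\cal R},
\end{equation}
where the derivatives of ${\cal R}$ of order $m\le2$ are $O(\epsilon L^{-5-m})$.

The function ${\cal A}_{\mathrm r}$ is exactly invariant under translations and under $x\to-x$. It suffices to make it stationary with respect to the gaps $\ell_j=z_j-z_{j-1}$ with all $x_j=0$. From (\ref{red}),
\[
\frac{\partial{\cal A}_{\mathrm r}}{\partial\ell_j}=J\big[b_j-e^{L-\ell_j}+O(1/L)\big].
\]
This is negative at $\ell_j=L-\frac12$ and positive at $\ell_j=L+\frac12$. The minimum over the cube $|\ell_j-L|\le\frac12$ is thus interior, and lies at $\ell_j=L-\ln b_j+O(1/L)$. This proves (i), except for the decay, which is shown below.

We shall also need the Hessian $\mathsf C$ of ${\cal A}_{\mathrm r}$ at this point. Its mixed $x$--$z$ elements vanish by symmetry. In the gaps it equals $J[\mathrm{diag}(b_j)+O(1/L)]$. The part of (\ref{red}) quadratic in the $x_j$ is, up to errors $O(1/L)$ in the coefficients inside the brackets,
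\[
\frac JL\Big[\sum_{i<k}\frac{x_{ik}^2}{(k-i)^5}-\frac12\sum_jb_jx_{j-1,j}^2\Big]\ge0.39\,\frac JL\sum_jx_{j-1,j}^2 .
\]
Hence $\mathsf C=O(J)$, and $\mathsf C$ is bounded below by a positive multiple of $J/L$ on displacements orthogonal to the rigid translations. The anisotropy of the dipolar force keeps the chain from buckling.

Next we prove (ii). The rings close far out in the tail, so we need a relative error bound there. Write (\ref{stat}) as $(-\nabla^2+1-V)u=0$ with $V=f(u)/u-\epsilon{\cal D}u^2$, and let $d=\min r_j$. The equation bounds $u$ uniformly in $H^4$, so ${\cal D}u^2$ is bounded and $|V|\le\frac12$ for $d$ above a fixed constant. Comparison with $\sum e^{-r_j/2}$ gives $|u|\le Ce^{-d/2}$.

To estimate ${\cal D}u^2$ at a point, split $u^2$ smoothly at distance about $d/2$ from it. The near part is exponentially small in $H^3$ by interpolation, and the far part is controlled by (\ref{kernel}). Thus $|V|\le Cd^{-3}$.

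Define
\[
\tilde u=\alpha\sum(-1)^jK_0(r_j),\quad{\cal K}=\sum K_0(r_j),\quad{\cal B}=\sum K_0(r_j)(1-1/r_j).
\]
Direct differentiation gives
\[
(-\nabla^2+1){\cal B}=\sum\Big[\frac{2K_1(r_j)}{r_j^2}+\frac{K_0(r_j)}{r_j^3}\Big]\ge\frac{2{\cal K}}{(2n+1)d^2}.
\]
In the region $d\ge R$, with $R$ large, it follows that
\[
(-\nabla^2+1-V){\cal B}\ge\frac{{\cal K}}{(2n+1)d^2},\qquad|(-\nabla^2+1-V)(u-\tilde u)|=|V\tilde u|\le\frac{C{\cal K}}{Rd^2}.
\]
On the circles $r_j=R$, the ratio $|u-\tilde u|/{\cal K}$ is as small as we please if $R$ is large and then $\epsilon$ is small. For any prescribed $\vartheta>0$, the maximum principle then yields
\begin{equation}\label{tail}
|u-\tilde u|\le\vartheta{\cal K}\qquad(d\ge R).
\end{equation}
In the disk $r_j\le R$, $u$ has the sign $(-1)^j$ by (i).

We claim that $\tilde u/{\cal K}$ has a positive lower bound, depending only on $n$, on the lines $z=z_j$ with $j$ even and in the half-planes $z\le z_0$ and $z\ge z_{2n}$. We use
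\[
K_0(r_i)=\frac12\int_0^\infty e^{-\sigma-x^2/4\sigma}e_i\,\frac{d\sigma}\sigma,\qquad e_i=e^{-(z-z_i)^2/4\sigma}.
\]
It suffices to bound $\sum(-1)^ie_i/\max e_i$ from below for all $\sigma$.

On the line $z=z_j$, with $q=e^{-L^2/4\sigma}$, this ratio is $\sum_{m=-j}^{2n-j}(-1)^mq^{m^2}+O(1/L)$, uniformly in $q$. The polynomial equals $1$ at $q=0$ and $q=1$. For $0<q<1$ it exceeds
\[
\sum_{m=-\infty}^\infty(-1)^mq^{m^2}=\prod_{m\ge1}\frac{1-q^m}{1+q^m}>0,
\]
because both omitted tails are alternating and begin with a negative term. Its minimum on $[0,1]$ is therefore positive.

For $z\ge z_{2n}$ the $e_i$ increase with $i$. With $p=e_{2n-1}/e_{2n}$, the ratio is at least $1-p$, and also at least $e_0/e_{2n}\ge p^{16n^2}$. These two bounds cannot both be small. The other half-plane is treated in the same way, and the claim follows.

In the strip $z_0\le z\le z_{2n}$ we have $\tilde u/{\cal K}\to\alpha/(2n+1)$ as $|x|\to\infty$. By (\ref{tail}), $u$ is therefore positive outside a bounded set and on all the lines through even lobes. Every domain of constant sign must contain one of the disks, since $|u|$ has no positive local maximum where $V<1$. Hence there is one positive domain, and there is exactly one bounded negative domain between each pair of consecutive lines.

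If $\nabla u$ vanished at a zero of $u$, at least four sectors of alternating sign would meet there \cite{hw}. Two negative sectors could be joined within their common domain. The resulting closed curve would separate two positive sectors, which is impossible. So the zero set is a finite union of disjoint regular closed curves. They divide the plane into $n+1$ domains, so there are $n$ of them. This proves (ii).

For $n=1$, (\ref{tail}) also gives the dimensions of the ring. Measured from the core, it crosses the $z$ axis near $\pm L/2$. It crosses the $x$ axis where $K_0(|x|)\approx2K_0(\sqrt{x^2+L^2})$, that is, near $\pm L^2/(2\ln2)$. The density around these distant ends is exponentially small.

We turn to the stability statement (iii). It is enough to argue along sequences $\epsilon,\gamma\to0$. We choose $Y_\pm$ to be spanned by
\[
y_j^+=\frac{\partial(u_0+\varphi)}{\partial\vec\rho_j},\qquad y_j^-=(-1)^jQ_j+\frac{\varphi}{2n+1}.
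\]
These spaces contain the exact symmetry modes, as $\sum y_j^+=-\nabla u$ and $\sum y_j^-=u$. Moreover $H_\pm y^\pm=O(\eta)$ and $\langle y^+,H_+y^+\rangle=\mathsf C$. For $i\ne j$, the equation for $Q_j$ gives
\[
\langle y_i^-,H_-y_j^-\rangle=-(-1)^{i+j}\int f(Q_i)Q_j+O(\eta^2).
\]
By (\ref{overlap}) this is $Jb_j+o(J)$ for $i=j-1$, and it is $o(J)$ for more distant pairs. The rows sum to zero because $H_-u=0$. Hence $\langle y^-,H_-y^-\rangle=-J\mathsf B+o(J)$.

Write (\ref{bdg}) as ${\cal P}(\omega)(v,w)=0$, where ${\cal P}=H_+\oplus H_--\omega\Sigma$ and $\Sigma(v,w)=(w,v)$. For small $|\omega|$, the gap property lets us eliminate the components in $Y_\pm^\perp$ exactly. With $R_0=R_+\oplus R_-$, extended by zero on $Y_\pm$, the frequencies are the zeros of $\det\mathsf S(\omega)$, where
\begin{equation}\label{schur}
\mathsf S(\omega)=\langle y,{\cal P}y\rangle-\sum_{m\ge0}\omega^m\langle{\cal P}y,(R_0\Sigma)^mR_0{\cal P}y\rangle .
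\end{equation}
Here ${\cal P}y=-\omega\Sigma y+O(\eta)$. The diagonal blocks of $\mathsf S$ are even in $\omega$ and the off-diagonal blocks are odd.

The coefficients follow from single-lobe identities. Let $\Lambda$ be the radial solution of $h_+\Lambda=Q$, which decays like $\rho Q$. Since also $h_-(\vec\rho\,Q)=-2\nabla Q$, we have
\[
R_+Q_j=\Lambda(r_j)+O(\eta),\qquad R_-\nabla Q_j=-\frac12(\vec\rho-\vec\rho_j)Q_j+O(\eta).
\]
Scaling gives $\Lambda=-\frac12(Q+\rho Q'+\gamma\partial_\gamma Q)$, and $h_+\partial_\gamma Q=-Q^4$. Therefore
\[
-\langle Q,\Lambda\rangle=\frac\gamma4\frac{dM}{d\gamma}=-\frac\gamma2\langle\Lambda,Q^4\rangle=s+O(\gamma^2).
\]
At $\gamma=0$ we have $h_-(\rho^2Q)=8\Lambda$, so that $\langle\Lambda,h_-^{-1}\Lambda\rangle=c$. The terms of order $\omega$ and $\omega^3$ in the off-diagonal block pair an odd function with a radial one on each lobe, so their coefficients are $O(\eta)$. With $\lambda=\omega^2$, and for $\epsilon,\gamma,\lambda\to0$, (\ref{schur}) becomes
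\begin{eqnarray*}
\mathsf S_{++}=\mathsf C-M\lambda/4+O(\eta^2+\eta|\lambda|+|\lambda|^2),\\
\mathsf S_{+-}=O(\eta|\omega|+|\omega|^5),\\
\mathsf S_{--}=-J\mathsf B+s\lambda-c\lambda^2+o(J+s|\lambda|+|\lambda|^2).
\end{eqnarray*}
In the last line we used $\eta|\lambda|=o(J+|\lambda|^2)$, which follows from (\ref{small}).

For $|\lambda|/J\to\infty$ we have $\mathsf S_{++}^{-1}=O(1/|\lambda|)$. Eliminating this block changes $\mathsf S_{--}$ by only $O(\eta^2+|\lambda|^4)$. In this range the frequencies are thus the zeros of the determinant of the analytic matrix
\begin{equation}\label{T}
\mathsf T(\lambda)=-J\mathsf B+s\lambda-c\lambda^2+o(J+s|\lambda|+|\lambda|^2).
\end{equation}
To leading order they satisfy $c\omega^4-s\omega^2+\nu_kJ=0$. The lower root describes an exchange of atoms across the rings, and the upper root a breathing of the lobes. The threshold in (iii) is the point where the two meet.

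Suppose first that $s^2\le4(1-\theta)c\nu_{2n}J$. Put $\lambda=\sqrt J\zeta$ and pass to a subsequence on which $s/\sqrt J\to\hat s$. Then $\mathsf T/J\to-\mathsf B+\hat s\zeta-c\zeta^2$, locally uniformly for $\zeta\neq0$. The determinant of the limit has a nonreal zero, and by Hurwitz's theorem so has $\det\mathsf T$. This is the asserted instability.

Now suppose that (\ref{crit}) holds. Put $\lambda=J\zeta/s$ and pass to a subsequence on which $cJ/s^2\to\chi<1/(4\nu_{2n})$. Then $\mathsf T/J\to-\mathsf B+\zeta-\chi\zeta^2$, whose determinant has the distinct simple zeros
\[
\zeta_k=\frac{2\nu_k}{1+\sqrt{1-4\chi\nu_k}},\qquad k=1,\dots,2n .
\]
As $\mathsf T$ is real on the real axis, the nearby zeros of $\det\mathsf T$ are real. They give $2n$ real modes $(v_k,w_k)$ with distinct frequencies $\omega_k>0$. At each of them $d\mathsf T/d\lambda=s[1-2\chi\zeta_k+o(1)]$ is positive definite. If $\beta$ is the null vector of $\mathsf T$, differentiation of the eliminated quadratic form gives $\beta\cdot(d\mathsf T/d\omega)\beta=-2\langle v_k,w_k\rangle$. Hence these modes have negative energy:
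\begin{equation}\label{neg}
\langle v_k,H_+v_k\rangle=\langle w_k,H_-w_k\rangle=\omega_k\langle v_k,w_k\rangle<0 .
\end{equation}

It remains to control all other perturbations, including those that bend the rings. The linearized equations conserve
\[
{\cal E}=\langle v,H_+v\rangle+\langle w,H_-w\rangle,
\]
and we count the negative directions of this form. The matrix $\mathsf S_{++}(0)=\mathsf C+O(\eta^2)$ annihilates the rigid translations exactly, and is otherwise positive by (\ref{small}). The matrix $\mathsf S_{--}(0)=-J\mathsf B+o(J)$ annihilates $(1,\dots,1)$ exactly, and is otherwise negative. With the gap property, $H_+$ has $2n+1$ negative eigenvalues and $H_-$ has $2n$. So ${\cal E}$ has exactly $4n+1$ negative directions, and its kernel consists of the three symmetry modes.

Equation (\ref{neg}) supplies $4n$ of these directions. For the last one we solve $H_+v_*=u$, which is possible because $\langle u,\nabla u\rangle=0$. Since $\langle y^+,u\rangle=O(\eta)$, the same elimination gives
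\begin{eqnarray*}
\langle v_*,H_+v_*\rangle&=&\langle u,R_+u\rangle+O(\eta^2L/J)\\
&=&-(2n+1)s\,[1+o(1)]+O(\eta+\eta^2L/J).
\end{eqnarray*}
This is negative by (\ref{crit}) and (\ref{small}). By (\ref{bdg}) and $H_-u=0$, the $4n+1$ vectors $(v_k,0)$, $(0,w_k)$ and $(v_*,0)$ are mutually ${\cal E}$-orthogonal. They therefore span a maximal negative subspace. On its ${\cal E}$-orthogonal complement ${\cal E}\ge0$. Since zero is isolated in the spectra of $H_\pm$, ${\cal E}$ there bounds the squared $H^1$ distance from the symmetry modes.

Take now any solution of the linearized equations. Subtract a multiple of the particular solution $(v_*,-\tau u)$, so that the conserved quantity $\langle u,v\rangle$ vanishes. What remains is a sum of $2n$ harmonic oscillations and a solution in the complement, which is controlled by the conservation of ${\cal E}$. This completes the proof of (iii).

The proof does not depend on the particular form of the LHY term, which is only approximate in a thin layer. It applies unchanged to a three-body repulsion, $f=u^3-\gamma u^5$, with $s=\frac\gamma3\int Q_T^6$.

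Finally we give an estimate for the pure mean-field model, which is not part of the proof. For $\gamma=0$, (iii) gives instability as $\epsilon\to0$. However, $s$ is one quarter of the first-order excess norm of a lobe, to which the dipolar term also contributes. This adds $\frac3{16}\epsilon\langle Q_T^2,{\cal D}Q_T^2\rangle$ to $s$, a term that is negligible in the limit but not at finite $\epsilon$. A Gaussian approximation gives $\langle Q_T^2,{\cal D}Q_T^2\rangle\approx15$. With $\alpha\approx2.8$ and $c\approx0.86$ \cite{fp}, the threshold for one ring becomes $\epsilon L^4\approx90$, or $\epsilon\approx10^{-3}$. This suggests that the mean-field soliton is stable in a window above that value. We have not proved it, since we have no numerical bounds on the remainders.

\section{Summary}

We proved that the quasi-2D dipolar GP equation has mobile RDB solitons with any prescribed number of dark rings whenever $a<a_{\mathrm{dd}}$. It has no soliton at all for $a\ge a_{\mathrm{dd}}$ or $N\le N_T$, which excludes the $a=130a_0$ states of \cite{rdb}. In the wide limit, circular rings are always unstable. Elongated rings around alternate lobes of a chain obey the asymptotically sharp criterion (\ref{crit}), set by a resonance between atom exchange and breathing. With the LHY term this criterion yields linearly stable solitons with any number of rings for repulsive contact interaction.

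The stability proved here is linear and concerns solitons much wider than the transverse oscillator length. Nonlinear stability, collisions, the estimated mean-field window and the continuation to laboratory sizes remain open.

\end{document}
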